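\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\di}{\operatorname{div}}

\begin{document}

\title[Optimal solvability by the maximum principle]
{Optimal solvability for the planar regularity and Neumann problems
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Stefanov and Verchota that the
regularity and Neumann problems for real symmetric $t$-independent elliptic
operators in the half-plane are uniquely solvable in $H^p$ for
$2/3-\varepsilon<p<2+\varepsilon$. The solution with atomic data is compared
with a barrier, and this bounds the non-tangential maximal function of its
gradient pointwise. The same barrier gives uniqueness and the
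$C^{1/2+\varepsilon}$ estimate for the Dirichlet problem.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns two boundary value problems in $\R^2_+=\{(x,t):t>0\}$
for the operator
\[
L=\di A\nabla,\qquad
A=\begin{pmatrix}a(x)&b(x)\\ b(x)&c(x)\end{pmatrix},
\]
where $A$ is real, bounded, measurable and uniformly elliptic. Writing $M$
for the non-tangential maximal function, they are
\[
(R_p)\left|\begin{array}{l}
Lu=0\\ u(\cdot,0)=h\in H^p_1\\ M(\nabla u)\in L^p
\end{array}\right.
\qquad
(N_p)\left|\begin{array}{l}
Lu=0\\ A\nabla u(\cdot,0)\cdot(0,-1)=f\in H^p\\ M(\nabla u)\in L^p.
\end{array}\right.
\]
The first boundary condition means non-tangential convergence almost
everywhere. The second means that $-(bu_x+cu_t)(\cdot,t)\to f$ as
distributions when $t\to0$.

The theory for $p>1$ is classical. It is due to Jerison and Kenig
\cite{JK}, Dahlberg and Kenig \cite{DK}, and Kenig and Pipher \cite{KP}.
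For the Laplacian on Lipschitz domains, Brown \cite{B} reached
$p>1-\varepsilon$. Stefanov and Verchota \cite{SV} found the optimal range
in the plane. The next two statements contain their Theorems 3 and 2.

\begin{theorem}\label{main}
There is $\al\in(1/2,1)$, depending only on the ellipticity constants, such
that for
\begin{equation}\label{range}
\frac1{1+\al}<p<\frac1{1-\al}
\end{equation}
the following hold.
\begin{enumerate}
\item $(R_p)$ has a unique solution, and
$\|M(\nabla u)\|_p\le C\|h\|_{H^p_1}$.
\item $(N_p)$ has a solution, unique up to a constant, and
$\|M(\nabla u)\|_p\le C\|f\|_{H^p}$.
\end{enumerate}
For each $p\in(1/2,2/3)$ there is a matrix $A$ for which both statements
fail.
\end{theorem}

Since $\al>1/2$, the range \eqref{range} contains an interval
$(2/3-\varepsilon,2+\varepsilon)$.

\begin{theorem}\label{harm}
Let $D\subset\R^2$ be a bounded star-like Lipschitz domain or the domain
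above a Lipschitz graph. There is $\al=\al(D)\in(1/2,1)$ such that:
\begin{enumerate}
\item for $1/(1+\al)<p\le1$, both statements of Theorem \ref{main} hold for
the Laplacian in $D$;
\item for $0<\gamma<\al$, each $h\in C^\gamma(\partial D)$ has a unique
harmonic extension $U\in C^\gamma(\overline D)$, and
$\|U\|_{C^\gamma}\le C\|h\|_{C^\gamma}$.
\end{enumerate}
No $p<2/3$ and no $\gamma>1/2$ is admissible for all $D$.
\end{theorem}

The heart of the matter is the decay of $M(\nabla u)$ when the datum is an
atom. In \cite{SV} this is obtained by averaging the $L^2$ estimate over a
family of auxiliary Lipschitz domains, and then iterating Caccioppoli's
inequality together with a multiplicative Sobolev inequality. Uniqueness
there comes from a lemma of Brown based on square functions, and the
H\"older estimate from the inversion of layer potentials. Related later work
uses layer potentials \cite{AM,BM,M} or a localization theorem for elliptic
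measure \cite{GMT}.

We replace these steps by the maximum principle. In the plane, two cones
separate an atom from infinity. If their vertices are chosen by Chebyshev's
inequality, the solution is small on both cones, and so it lies below a small
multiple of a barrier from there on. Where the barrier vanishes on the
boundary, this comparison passes to the gradients.

\medskip\noindent{\bf Remarks}
\begin{itemize}
\item Apart from basic elliptic theory we quote only the classical estimates
of Theorem A below. As in \cite{SV}, existence for $p>1$ rests directly on
them. For $p\le1$ the Dirichlet estimate alone suffices; see the remark that
ends Section \ref{sec:proof}.
\item The reduction to atoms follows \cite{DK,B}. The use of conjugates and
the sector in Section \ref{sec:counter} are from \cite{SV}. Comparison with a
positive solution also underlies the localization arguments of
\cite{KP,GMT}, which go through elliptic measure.
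\item The biharmonic results of \cite{SV} are not treated here.
\end{itemize}

\section{Preliminaries}

Implicit constants depend only on the exponents and on the ellipticity
constants, or the Lipschitz character of $D$. Translations and dilations
preserve our class of operators and these constants.

\subsection{Function spaces}
For $1/2<p\le1$, an $H^p_1$ atom is a function $g$ supported in an interval
$I$ with $\|g'\|_2\le|I|^{1/2-1/p}$. The space $H^p_1$ consists of the
functions $h=\mathrm{const}+\sum\lambda_jg_j$, where the $g_j$ are atoms,
with quasi-norm $\inf(\sum|\lambda_j|^p)^{1/p}$. Since
$\|g_j\|_{p/(1-p)}\le1$, the series converges absolutely a.e.\ and in
$L^1_{loc}$. For $p>1$, $H^p_1$ is the space of $h$ with $h'\in L^p$. In both
cases $H^p=\{h':h\in H^p_1\}$, with the same quasi-norm. On $\partial D$ the
definitions are made with arc length. H\"older norms are homogeneous.

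Let $\Gamma(x)=\{(y,t):t>0,\ |y-x|\le t\}$, and let $M(w)(x)$ be the
essential supremum of $|w|$ on $\Gamma(x)$. Define $\Gamma^*$ and $M^*$ in
the same way with $|y-x|\le3t$. As is well known,
$\|M^*(w)\|_p\lesssim\|M(w)\|_p$ for all $p>0$. For continuous $w$,
\begin{equation}\label{point}
|w(x,t)|\le t^{-1/p}\|M(w)\|_p,
\end{equation}
because $(x,t)\in\Gamma(y)$ whenever $|y-x|\le t$.

\subsection{Solutions}
A solution $u$ has a conjugate $v$, defined up to a constant by
\begin{equation}\label{conj}
v_x=-(bu_x+cu_t),\qquad v_t=au_x+bu_t .
\end{equation}
It solves the equation with matrix $A/\det A$, and its own conjugate is
$-u$. By $t$-independence $u_t$ and $v_t$ are solutions as well, and
$|\nabla u|\approx|\nabla v|\approx|u_t|+|v_t|$. Moser's local bound and
Caccioppoli's inequality therefore give the known estimate
(cf.\ \cite[\S2]{KR})
\begin{equation}\label{grad}
|\nabla u(z)|\lesssim t^{-3}\iint_{B(z,t/2)}|u-\kappa|,
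\qquad z=(y,t),\quad \kappa\in\R.
\end{equation}

If $M(\nabla u)(x)<\infty$, then $u$ is Lipschitz on $\Gamma(x)$. So it has a
limit $u_0(x)$ at the vertex, and
\begin{equation}\label{cone}
|u(y,t)-u_0(x)|\lesssim t\,M(\nabla u)(x),\qquad (y,t)\in\Gamma(x).
\end{equation}
The same holds for $\Gamma^*$ and $M^*$. From \eqref{cone} we get a rule for
summing solutions.
\begin{itemize}
\item[(S)] Let $u_j$ be solutions with boundary values $h_j$, and suppose
that $\sum|h_j|$ and $\sum M(\nabla u_j)$ are finite a.e. Then $\sum u_j$
converges locally uniformly to a solution $u$ with boundary values
$\sum h_j$, and $M(\nabla u)\le\sum M(\nabla u_j)$.
\end{itemize}

For $h\in C_0(\R)$, let $Ph$ be the solution which is continuous up to the
boundary, equals $h$ there, and vanishes at infinity. It exists by
\cite{LSW}, after a conformal map to the disc. We have
$Ph(z)=\int h\,d\omega^z$, where $\omega^z$ is a positive measure of mass at
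most $1$.

\begin{theoremA}[\cite{JK,KP}; see also \cite{K}]
There is $\al\in(1/2,1)$, depending only on the ellipticity constants, such
that, with $q=1/\al$ and $r=1/(1-\al)$, every continuous compactly supported
$h$ satisfies
\begin{align}
\|M(Ph)\|_q&\lesssim\|h\|_q,\tag{D}\\
\|M(\nabla Ph)\|_s&\lesssim\|h'\|_s,\qquad 1<s\le r.\tag{R}
\end{align}
\end{theoremA}

The paper \cite{KP} is set in the ball; for (R) in the half-plane see
\cite{KR}. The averaged maximal function used in these papers is equivalent
to ours by the interior estimates above. We fix an $\al$ that serves both $A$
and $A/\det A$, and let $p$ satisfy \eqref{range}.

Finally, boundary values are also taken in the mean:
\begin{equation}\label{trace}
F:=M(\nabla u)\in L^p\quad\Longrightarrow\quad
u(\cdot,s)\to u_0\ \text{ in }L^q_{loc}\text{ as }s\to0 .
\end{equation}
To see this we combine two pointwise bounds, in the manner of Hedberg
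\cite{H}. Put $\theta=\min(1,p/q)$. By \eqref{point},
\[
|u_t(x,t)|\le F(x)^\theta\,\|F\|_p^{1-\theta}\,t^{-(1-\theta)/p}.
\]
Here $F^\theta\in L^q_{loc}$ and $(1-\theta)/p=\max(0,1/p-\al)<1$, so it
remains only to integrate over $0<t<s$.

\section{Existence and Uniqueness}\label{sec:proof}

We first reduce $(N_p)$ to $(R_p)$, and then prove existence and uniqueness
for $(R_p)$. H\"older data and Lipschitz domains come last.

\subsection{Reduction of the Neumann problem}\label{sec:neu}
Write $f=h'$ with $h\in H^p_1$, and let $u,v$ be conjugate. Then
$M(\nabla u)\approx M(\nabla v)$. If these functions are in $L^p$, then
\eqref{conj} and \eqref{trace} show that the conormal derivative
$v_x(\cdot,t)$ of $u$ tends to $v_0'$ as a distribution. Hence $u$ solves
$(N_p)$ exactly when $v$, up to a constant, solves $(R_p)$ for $A/\det A$
with datum $h$. So part (2) of Theorem \ref{main} follows from part (1).

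\subsection{Solvability of the regularity problem}
The main estimate is the following.

\begin{lemma}\label{atom}
Let $g$ be supported in $[-1,1]$, with $\|g'\|_2\le1$. There is a constant
$K\ge2$, depending only on ellipticity, such that
\[
\int_{|x|>2KR}M(\nabla Pg)^2\,dx\lesssim R^{-1-2\al},\qquad R\ge1 .
\]
\end{lemma}

We first derive existence from it. Let $p\le1$. H\"older's inequality gives
\[
\int_{2KR<|x|\le4KR}M(\nabla Pg)^p\,dx\lesssim R^{1-p(1+\al)},
\]
which is summable over $R=1,2,4,\dots$ by \eqref{range}. The integral over
$|x|\le2K$ is bounded by (R) with $s=2$. After translation and dilation,
\begin{equation}\label{atoms}
\|M(\nabla Pg)\|_p\lesssim1\quad\text{for every $H^p_1$ atom }g.
\end{equation}
For $h=\sum\lambda_jg_j$ we now apply (S) to the functions $\lambda_jPg_j$.
This gives a solution with
$\|M(\nabla u)\|_p^p\lesssim\sum|\lambda_j|^p$.

For $p>1$, write $h'=\sum g_j'$ with $g_j\in C_c^\infty$ and
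$\sum\|g_j'\|_p\le2\|h'\|_p$. Then (R) and (S) show that
$h(0)+\sum(Pg_j-g_j(0))$ is the required solution.

\medskip
To prove Lemma \ref{atom} we introduce the barrier. Write $\|(x,t)\|=|x|+t$.
The set $\{\|z\|\le R\}$ is a triangle with base $[-R,R]$, and its two
\emph{sides} $\{\|z\|=R\}$ lie along the cones $\Gamma(R)$ and
$\Gamma(-R)$. Let
\[
\eta_R(x)=\min\{1,(2-|x|/R)_+\},\qquad W_R=P\eta_R .
\]
Then $0\le W_R\le1$. On the boundary, $W_R$ equals $1$ for $|x|\le R$ and $0$
for $|x|\ge2R$.

\begin{proposition}\label{bar}
\begin{enumerate}
\item If $h$ is continuous, $|h|\le1$ and
$\operatorname{supp}h\subset[-\rho,\rho]$, then
$|Ph(z)|\lesssim(\rho/R)^\al$ for $\|z\|\ge R$.
\item If $|x|\le R$, then $1-W_R(x,t)\lesssim(t/R)^\al$.
\end{enumerate}
Consequently there is $K\ge2$ such that, for all $R>0$,
\begin{equation}\label{half}
W_{KR}\ge\tfrac12\quad\text{and}\quad W_{R/K}\le\tfrac12
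\qquad\text{on }\{\|z\|=R\}.
\end{equation}
\end{proposition}

\begin{proof}
(1) Since $|Ph|\le1$, we may assume $R\ge2\rho$. By (D) and Chebyshev's
inequality there is $\ell\in[R/2,R]$ with
$M(Ph)(\pm\ell)\lesssim(\rho/R)^\al$. Thus $|Ph|\lesssim(\rho/R)^\al$ on the
sides $\{\|z\|=\ell\}$. On the rest of the boundary of $\{\|z\|>\ell\}$, and
at infinity, $Ph$ vanishes. The maximum principle gives the claim.

(2) By \eqref{point} and (R) with $s=r$,
\[
|\partial_tW_R(x,t)|\lesssim t^{-1/r}\|\eta_R'\|_r\lesssim t^{\al-1}R^{-\al}.
\]
Integrate in $t$, starting from $W_R(x,0)=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{atom}]
Put $u=Pg$ and $W=W_{KR}$, and note that $|g|\le1$. We claim that
\begin{equation}\label{comp}
|u|\lesssim R^{-\al}\,W\qquad\text{on }\{\|z\|\ge R\}.
\end{equation}
On the sides $\{\|z\|=R\}$ this follows from Proposition \ref{bar}(1) and
\eqref{half}. On the rest of the boundary, and at infinity, $u=0\le W$. So
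\eqref{comp} holds by the maximum principle.

Let $|x|>2KR$ and $z=(y,t)\in\Gamma(x)$. The ball $B(z,t/2)$ lies in
$\Gamma^*(x)$, where $\|\cdot\|\ge|x|/3>R$. Since $W(x,0)=0$, \eqref{cone}
gives $W\lesssim t\,M^*(\nabla W)(x)$ on this ball. Inserting \eqref{comp} in
\eqref{grad}, with $\kappa=0$, we obtain the pointwise bound
\[
M(\nabla u)(x)\lesssim R^{-\al}M^*(\nabla W)(x),\qquad|x|>2KR .
\]
By (R), $\|M^*(\nabla W)\|_2^2\lesssim\|\eta_{KR}'\|_2^2\lesssim R^{-1}$.
The lemma follows.
\end{proof}

\subsection{Uniqueness for the regularity problem}
The function $1-W_R$ yields a Phragm\'en--Lindel\"of principle.

\begin{lemma}\label{uniq}
Let $u$ be a solution with $u(\cdot,s)\to0$ in $L^q_{loc}$ as $s\to0$. Put
\[
m(\ell)=\sup\{|u(y,t)|:(y,t)\in\Gamma(\ell)\cup\Gamma(-\ell),\ t\le2\ell\}.
\]
If $m(\ell)=o(\ell^\al)$ along some sequence $\ell\to\infty$, then $u=0$.
\end{lemma}

\begin{proof}
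For $0<s<\ell$, the solution $u(x,t+s)$ is continuous on the triangle
$\{\|z\|\le\ell\}$ and is bounded by $m(\ell)$ on its sides. By \eqref{half}
and the maximum principle, in this triangle
\[
|u(x,t+s)|\le P\big(\eta_\ell\,|u(\cdot,s)|\big)(x,t)
+2m(\ell)\big(1-W_{\ell/K}(x,t)\big).
\]
Fix $(x,t)$ with $t>0$, and take $\ell>K(|x|+t)$. As $s\to0$, the first term
tends to zero by \eqref{point} and (D). Proposition \ref{bar}(2) then gives
$|u(x,t)|\lesssim m(\ell)(t/\ell)^\al$. Now let $\ell\to\infty$.
\end{proof}

Suppose that $u$ solves $(R_p)$ with $h=0$. Then $u(\cdot,s)\to0$ in
$L^q_{loc}$ by \eqref{trace}. By Chebyshev's inequality, every interval
$[R,2R]$ contains an $\ell$ with $u_0(\pm\ell)=0$ and
$M(\nabla u)(\pm\ell)=O(\ell^{-1/p})$. For these $\ell$, \eqref{cone} gives
$m(\ell)=O(\ell^{1-1/p})$. Since $1-1/p<\al$, Lemma \ref{uniq} shows that
$u=0$. This proves parts (1) and (2) of Theorem \ref{main}.

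\subsection{H\"older data}\label{sec:hol}
The argument applies to every $L$, which is the form asked for in
\cite[Question 2]{SV}. Let $0<\gamma<\al$ and $\|h\|_{C^\gamma}\le1$.
Proposition \ref{bar}(2), centered at $x$, says that
\[
1-\omega^{(x,t)}\big([x-2R,x+2R]\big)\lesssim(t/R)^\al .
\]
So $\omega^{(x,t)}$ is a probability measure, and summing over $R=2^jt$,
$j\ge0$, gives
\[
\int|y-x|^\gamma\,d\omega^{(x,t)}(y)\lesssim t^\gamma .
\]
Hence $u(z)=\int h\,d\omega^z$ is a locally bounded limit of the solutions
$P(\eta_Rh)$, so it is a solution, and $|u(x,t)-h(x)|\lesssim t^\gamma$. Now
\eqref{grad} with $\kappa=h(x)$ gives $|\nabla u(x,t)|\lesssim t^{\gamma-1}$.
Integrating along vertical and horizontal segments, we get
$\|u\|_{C^\gamma}\lesssim1$. The difference of two $C^\gamma$ solutions is
$O(t^\gamma)$, so it vanishes by Lemma \ref{uniq}.

\subsection{Harmonic functions on Lipschitz domains}\label{sec:lip}
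We prove parts (1) and (2) of Theorem \ref{harm}. For a Lipschitz function
$\varphi$, let
\[
A=\begin{pmatrix}1&-\varphi'\\-\varphi'&1+\varphi'^2\end{pmatrix}.
\]
If $D$ lies above the graph of $\varphi$, put $\Psi(x,t)=(x,t+\varphi(x))$.
Then $U$ is harmonic in $D$ exactly when $u=U\circ\Psi$ solves $Lu=0$. The
map $\Psi$ preserves the norms of the data and of the maximal functions up to
constants, and $\partial_NU\,d\sigma$ becomes the conormal derivative of $u$
times $dx$. So the results above apply directly.

A star-like Lipschitz domain has the form
$D=\{\rho e^{ix}:0\le\rho<e^{-\varphi(x)}\}$, with $\varphi$ Lipschitz and
$2\pi$-periodic. Put $\Psi(x,t)=e^{ix-t-\varphi(x)}$, which is the previous
map followed by $\zeta\mapsto e^{i\zeta}$. Harmonic functions $U$ in $D$
correspond to the $2\pi$-periodic solutions $u=U\circ\Psi$ that are bounded
for $t\ge1$, because the singularity at $0$ is then removable. We have
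$|\nabla u|\approx e^{-t}|\nabla U|\circ\Psi$. The map $\Psi$ is locally
bi-Lipschitz near $t=0$, and $|\nabla U|$ obeys the maximum principle inside
the curve $t=1$. Therefore
\[
\|M(\nabla U)\|_{L^p(\partial D)}\approx\|M(\nabla u)\|_{L^p(0,2\pi)} .
\]

\emph{Existence.} Take an $H^p_1(\partial D)$ atom, and subtract a constant
if necessary so that it vanishes somewhere. It lifts to
$\sum_kg(x+2\pi k)$, where $g$ is a bounded multiple of an atom on an
interval of length at most $2\pi$. Let $u_k(x,t)=(Pg)(x+2\pi k,t)$. Since
$p\le1$, \eqref{atoms} gives
\[
\int_0^{2\pi}\Big(\sum_kM(\nabla u_k)\Big)^p
\le\int_\R M(\nabla Pg)^p\lesssim1 .
\]
By (S), $\sum u_k$ is a periodic solution with the given data. It is bounded
by $\|g\|_\infty$, so it defines a harmonic function in $D$. Series of atoms
are summed by (S) again. They converge locally uniformly in
$D\setminus\{0\}$, hence in $D$.

\emph{Uniqueness.} Let $U$ have zero data and $M(\nabla U)\in L^p$. The proof
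of \eqref{trace} applies to $u$, with $t\le1$ and the norm of $L^p(0,2\pi)$.
For almost every $\ell$, $u$ is bounded on $\Gamma(\pm\ell)$, by \eqref{cone}
for $t\le1$ and by continuity of $U$ for $t\ge1$. By periodicity
$m(\ell+2\pi k)$ is bounded in $k$, so $u=0$ by Lemma \ref{uniq}.

\emph{Neumann and H\"older data.} The arc length primitive of an
$H^p(\partial D)$ atom is a bounded multiple of an $H^p_1(\partial D)$ atom.
Conjugate harmonic functions in $D$ are single valued, so Section
\ref{sec:neu} applies unchanged. For periodic H\"older data, the solution of
Section \ref{sec:hol} is periodic and bounded. It gives a harmonic $U$ with
$|\nabla U|\lesssim\|h\|_{C^\gamma}
\operatorname{dist}(\cdot,\partial D)^{\gamma-1}$. Hence
$\|U\|_{C^\gamma}\lesssim\|h\|_{C^\gamma}$, and $U$ is unique by the maximum
principle.

\medskip\noindent{\bf Remark.}
For $p\le1$, (R) is needed only with $s=2$. Indeed, this case gives
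Proposition \ref{bar}(2) with exponent $1/2$, which suffices for
\eqref{half}, and for uniqueness since $m(\ell)$ is then bounded. Moreover,
the case $s=2$ follows quickly from (D), as we now show.

Let $h\in C_c^\infty$ and $u=Ph$. Then $u$ minimizes
$E(w)=\iint A\nabla w\cdot\nabla w$ among functions with trace $h$. Take
$w=h(x)$ for $t<\delta$ and $w=u(x,t-\delta)$ for $t\ge\delta$. Then
\[
E(w-u)=E(w)-E(u)=\delta\int a\,|h'|^2 .
\]
Since $(w-u)_t=-u_t$ for $t<\delta$, Cauchy--Schwarz gives
$\|u(\cdot,\delta)-h\|_2\lesssim\delta\|h'\|_2$. By interpolation with the
maximum principle, (D) holds in $L^2$, and it extends to data in
$C_0\cap L^2$. Apply it to $(u(x,t+\delta)-u(x,t))/\delta$ and let
$\delta\to0$. Fatou's lemma gives $\|M(u_t)\|_2\lesssim\|h'\|_2$. Finally,
\[
|u(y,t)-h(x)|\le t\,M(u_t)(y)+|h(y)-h(x)| .
\]
So by \eqref{grad}, $M(\nabla u)$ is dominated by the Hardy--Littlewood
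maximal function of $M(u_t)+|h'|$. This proves (R) for $s=2$ and smooth $h$,
and the general case follows by approximation. The last step is from
\cite{KP}. The first is a finite difference form of the Rellich identity, in
the spirit of \cite{KS,S}.

\section{Counterexamples}\label{sec:counter}

Fix $\beta\in(1/2,1)$ and $p$ with $1/2<p<1/(1+\beta)$. As $\beta\to1/2$,
these $p$ fill the interval $(1/2,2/3)$. In each of two domains $D$ with
$0\in\partial D$ we give a nonconstant holomorphic function $G$ that is
continuous and real on $\partial D\setminus\{0\}$ and satisfies
\begin{equation}\label{G}
|G(z)|\lesssim|z|^{-\beta},\qquad
|G'(z)|\lesssim\min(|z|^{-1-\beta},|z|^{-2}).
\end{equation}
On the non-tangential region at $Q\in\partial D$ we have $|z|\gtrsim|Q|$, so
\eqref{G} implies $M(G')\in L^p(\partial D)$. Also $\operatorname{Im}G$ tends
to zero at the boundary, both a.e.\ and, by dominated convergence, in
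$L^1_{loc}$. Thus $\operatorname{Im}G$ solves $(R_p)$ and
$\operatorname{Re}G$ solves $(N_p)$ with zero data, and uniqueness fails for
both.

The first domain is the sector $\{0<|z|<1,\ 0<\arg z<\pi/\beta\}$, which is
star-like Lipschitz about the midpoint of its bisector. Here we take
$G=z^\beta+z^{-\beta}$. In addition, $\operatorname{Im}z^\beta$ has Lipschitz
boundary values but is not in $C^\gamma$ for any $\gamma>\beta$. This
completes the proof of Theorem \ref{harm}.

For the second domain, define $\psi$ on the upper half-plane by
\[
\psi(0)=0,\qquad \psi'(\zeta)=\Big(\frac{\zeta}{\zeta+i}\Big)^{1/\beta-1}.
\]
The values of $\psi'$ lie in the convex sector
$|\arg|\le(1/\beta-1)\pi/2<\pi/2$, and hence so do the difference quotients
of $\psi$. Also $\psi(\zeta)/\zeta\to1$ at infinity. Therefore $\psi$ maps
the half-plane conformally onto the domain $D$ above a Lipschitz graph. We
have $|\psi(\zeta)|\approx|\zeta|^{1/\beta}$ for $|\zeta|\le1$ and
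$|\psi(\zeta)|\approx|\zeta|$ for $|\zeta|\ge1$. It follows that
$G=1/\psi^{-1}$ satisfies \eqref{G}. Flattening $D$ as in Section
\ref{sec:lip} gives a matrix $A$ for which uniqueness fails in $(R_p)$ and
$(N_p)$. This completes the proof of Theorem \ref{main}.

\end{document}
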